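\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}

\begin{document}

\title{Exact analytic photon escape cones and silhouettes for Kerr at arbitrary spin}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give exact and explicit photon escape cones and silhouettes (``shadows'') for Kerr black holes of every spin $0\le a\le m$, at every point outside the horizon. The polar form $\Theta(\Phi)$ is determined by a power series in the spin. We find all of its coefficients, and prove that it converges absolutely up to and including extremality. We also prove that a finite elementary formula for $\Theta(\Phi)$ exists only for zero or extremal spin, on the axis, or on the equator. With a different axis on the celestial sphere, the cone is elementary for all spins. Finally, the solid angle approaches its extremal value with a correction of order $(m-a)$, $(m-a)^{5/6}$, or $(m-a)^{1/2}$, depending on the latitude. We calculate both non-analytic terms in closed form.
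\end{abstract}

\maketitle

\def\rg{{r_\gamma}}
\def\O{{\mathcal{O}}}
\def\sgn{\mathop{\mathrm{sgn}}}

\emph{Introduction:}
The edge of a black hole's photon escape cone is, by time reversal, also the edge of its silhouette. For Schwarzschild this edge was found by Synge~\cite{Synge}. For Kerr it is known parametrically, with the radius of a spherical photon orbit as the parameter~\cite{Bardeen,Grenzebach,Perlick}. Current work still uses this parametric form~\cite{Hioki,Oancea}.

The parameter has been eliminated in special situations. Cunha and Herdeiro~\cite{Cunha} wrote the silhouette as an explicit Cartesian graph for an observer at infinity, where approximate polar curves are also available~\cite{Farah}. At finite distance, Baines and Visser found the polar form $\Theta(\Phi)$ to second order in the spin~\cite{BV-slow}, and then exactly for extremal Kerr~\cite{BV-extremal}. They identified a sextic equation as the obstacle at intermediate spin, and left the near-extremal regime open.

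Here we obtain the explicit cone for all spins and all positions. We determine exactly when the sextic is an obstacle, and we find the near-extremal behaviour of the solid angle.

\emph{Key results:}
Set $m=1$, and let $0\le a\le1$. The emission point is $(r_*,\theta_*)$, with $r_*>r_H=1+\epsilon$ and $\epsilon=\sqrt{1-a^2}$. As in~\cite{BV-extremal}, directions refer to the Carter frame. We write them as
\begin{equation}
\label{E:n}
(n_r,n_\theta,n_\phi)=(\cos\vartheta,\,\sin\vartheta\cos\Phi,\,-\sin\vartheta\sin\Phi).
\end{equation}
Define $s=\sin\theta_*$, $c=\cos\theta_*$, $k=s\sin\Phi$, and
\begin{equation}
\Delta(r)=r^2-2r+a^2,\qquad \Sigma(r)=r^2+a^2c^2 .
\end{equation}
Subscripts $*$ and $\gamma$ denote evaluation at $r_*$ and $\rg$. Statements about escape ignore the rays lying exactly on the edge of the cone.

\begin{widetext}
\noindent
Result I: For $n\ge1$ define polynomials in $k$ and $c^2$ by the finite sums
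\begin{equation}
\label{E:Rn}
R_n=\sum_{\substack{p+2j+2l=n\\ p,j,l\ge0,\;\; p+l\ge1}}
\frac{(2k)^p(-1)^l}{p!\,l!}\binom{p/2}{j}
\frac{d^{\,p+l-1}}{dr^{\,p+l-1}}
\left[\frac{(r^2-2r)^{p/2-j}\,\{(2-c^2)r+c^2\}^l}{r^{\,p+2l}}\right]_{r=3}.
\end{equation}
For all $\theta_*$ and $\Phi$, and for every spin $0\le a\le 1$, the series
\begin{equation}
\label{E:series}
\rg=3+\sum_{n=1}^\infty R_n\,a^n
=3+\frac{2k}{\sqrt3}\,a-\frac{2(3-c^2-2k^2)}{9}\,a^2
+\frac{k(9+2c^2-4k^2)}{27\sqrt3}\,a^3+\dots
\end{equation}
converges absolutely. The escape cone is $\vartheta<\Theta(\Phi)$, where
\begin{equation}
\label{E:Theta}
\sin\Theta=\frac{\Sigma_\gamma\sqrt{\Delta_*}}
{\Sigma_*\sqrt{\Delta_\gamma}-ak\,(r_*^2-r_\gamma^2)},
\qquad\qquad \sgn(\cos\Theta)=\sgn(\rg-r_*).
\end{equation}
\end{widetext}

\noindent
Result II: Let $a<1$, and now label directions by
\begin{equation}
n_\phi=-y,\qquad n_r+i\,n_\theta=\sqrt{1-y^2}\;e^{i\psi},
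\end{equation}
with $|y|<1$ and $|\psi|\le\pi$. The escape cone is $|\psi|<\Psi(y)$, where $\Psi$ is the following elementary function. Put
\begin{equation}
\label{E:E}
E=\frac{\sqrt{\Delta_*}-asy}{\Sigma_*}.
\end{equation}
If $E\le0$ then $\Psi=0$. If $E>0$, put
\begin{equation}
A=\frac13\left(3-2a^2-r_*^2+\frac{\sqrt{\Delta_*}}{E}\right).
\end{equation}
For $A^3>\epsilon^4$ let
\begin{equation}
\label{E:viete}
w_y=2\sqrt A\,\cos\left(\frac13\arccos\frac{\epsilon^2}{A^{3/2}}\right),
\end{equation}
and otherwise let (with real cube roots)
\begin{equation}
\label{E:cardano}
w_y=\sqrt[3]{\epsilon^2+\sqrt{\epsilon^4-A^3}}
+\sqrt[3]{\epsilon^2-\sqrt{\epsilon^4-A^3}} .
\end{equation}
Then, with $Z=4E^2(1+w_y)^2(1-\epsilon^2/w_y^2)$,
\begin{equation}
\label{E:Psi}
\cos\Psi=\sgn(1+w_y-r_*)\sqrt{\min\left\{1,\frac{1-Z}{1-y^2}\right\}} .
\end{equation}
For an observer with azimuthal velocity $\beta$ relative to the Carter frame, the silhouette subtends the solid angle
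\begin{equation}
\label{E:Omega}
\Omega=4\pi-2\int_{-1}^{1}\frac{(1-\beta^2)\,\Psi(y)}{(1+\beta y)^2}\;dy .
\end{equation}

\noindent
Result III: Fix $a$, $r_*$ and $\theta_*$. If $a\in\{0,1\}$ or $sc=0$, then $\sin\Theta$ can be expressed in terms of $\sin\Phi$ by radicals (piecewise, when $a=1$). In \emph{every} other case $\sin\Theta$ is an algebraic function of $\sin\Phi$ of degree six, with Galois group $S_6$. Then on no interval can $\Theta(\Phi)$ be written using finitely many arithmetic operations, radicals, exponentials, logarithms, trigonometric functions, their inverses, and indefinite integrals.

\smallskip\noindent
Result IV: Fix $r_*>1$ and $\theta_*$, and take $\beta=0$. As $a\to1$,
\begin{equation}
\label{E:law}
\Omega(a)-\Omega(1)=
\begin{cases}
\O(\epsilon^2), & s<\sqrt3-1,\\
\Lambda_c\,\epsilon^{5/3}+o(\epsilon^{5/3}), & s=\sqrt3-1,\\
\Lambda\,\epsilon+o(\epsilon), & s>\sqrt3-1 .
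\end{cases}
\end{equation}
Both coefficients are positive:
\begin{equation}
\label{E:Lc}
\Lambda_c=\frac{6\cdot2^{2/3}\;\mathrm{B}(\frac16,\frac12)\;(r_*^2+c^2)}
{5s\,(r_*+1)^2\,(r_*-1)^{3/2}\,(r_*+3)^{1/2}},
\end{equation}
\begin{equation}
\label{E:L}
\Lambda=\frac{2(r_*^2+c^2)\sqrt{1-S^2\sigma^2}}{s\,(r_*^2-1)}
\left[\mathbf{E}-(1-\kappa^2)\mathbf{K}\right].
\end{equation}
Here $\mathrm B$ is Euler's beta function, $\mathbf K$ and $\mathbf E$ are the complete elliptic integrals of modulus $\kappa$, and
\begin{equation}
\sigma=\frac{1+c^2}{2s},\quad S=\frac{2}{1+r_*},\quad
\kappa^2=\frac{S^2(1-\sigma^2)}{1-S^2\sigma^2}.
\end{equation}

\emph{Known results for generic Kerr:}
In Boyer--Lindquist coordinates, a photon with energy $E$, angular momentum $L$, and Carter constant $\mathcal K$ obeys~\cite{Carter}
\begin{equation}
\label{E:radial}
(r^2+a^2\cos^2\theta)^2\,\dot r^2=P^2-\mathcal K\Delta,
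\end{equation}
where $P=E(r^2+a^2)-aL$. Outside the horizon, $P>0$ along every future-directed ray. At the emission point $\mathcal K=p_\theta^2+(L-aEs^2)^2/s^2$, and the Carter frame consists of
\begin{equation}
e_0=\frac{(r_*^2+a^2)\partial_t+a\,\partial_\phi}{\sqrt{\Sigma_*\Delta_*}},\qquad
e_\phi=\frac{\partial_\phi+as^2\partial_t}{s\sqrt{\Sigma_*}},
\end{equation}
together with the unit vectors along $\partial_r$ and $\partial_\theta$. (On the axis one takes a limit.) Scale the photon momentum so that its energy in this frame is $\Sigma_*^{-1/2}$. Then $P_*=\sqrt{\Delta_*}$ and $L-aEs^2=-sy$, where $y=\sin\vartheta\sin\Phi$. It follows that
\begin{equation}
\label{E:PK}
P=E\,\Sigma(r)+asy,\qquad \mathcal K=\sin^2\vartheta,
\end{equation}
with $E$ given by (\ref{E:E}).

From now on we abbreviate
\begin{equation}
w=r-1,\qquad v=\sqrt\Delta,\qquad b=ak,
\end{equation}
and define
\begin{equation}
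N=2r\Delta-w\Sigma=r^2(r-3)+a^2\{(2-c^2)r+c^2\}.
\end{equation}
The standard parametric description of the edge~\cite{Grenzebach,Perlick,BV-slow}, in terms of the spherical orbit radius $r>r_H$, is
\begin{equation}
\label{E:F}
b=F(r)\equiv\frac{N}{2rv}=v-\frac{w\Sigma}{2rv},
\end{equation}
\begin{equation}
\label{E:cos}
\cos\Theta=\frac{(r-r_*)\sqrt{w^2(r+r_*)^2-4r\Delta}}{w(r_*^2-r^2)+2r\Delta}.
\end{equation}
Our sign for $\Phi$ is that of~\cite{BV-extremal}, and is opposite to that of~\cite{BV-slow}. Differentiating the last form of (\ref{E:F}), using $v'=w/v$ and $v^2=w^2-\epsilon^2$, gives
\begin{equation}
\label{E:dF}
F'=\frac{\Sigma\,C}{2r^2v^3},\qquad C=w^3+1-a^2 .
\end{equation}
This factorization underlies the proof that the sub-extremal silhouette is smooth~\cite{Paganini}. We shall use it for complex $r$ and $a$.

\emph{Proof of Result I (the cone):}
Define
\begin{equation}
f(r)=\frac{v-b}{\Sigma},\qquad\hbox{so that}\qquad f'=\frac{2r\,(b-F)}{\Sigma^2}.
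\end{equation}
By (\ref{E:PK}), the right side of (\ref{E:radial}) is
\begin{equation}
(P+v\sin\vartheta)\;\Sigma\;(E-f\sin\vartheta).
\end{equation}
The first two factors are positive along the ray. So the photon turns exactly where a particle of energy $E/\sin\vartheta$ would turn in the potential $f$. (For a related organization of images by radial turning points, see~\cite{Wong}.)

By (\ref{E:dF}), $F$ increases strictly on $r>r_H$, and it tends to $+\infty$ at large $r$. At the horizon it tends to $-\infty$ if $a<1$, and to $-(1+c^2)/2$ if $a=1$. Hence $f$ rises to a single maximum and then falls to zero. For the moment \emph{define} $\rg$ by
\begin{equation}
\label{E:U}
U=\max_{r\ge r_H}f(r)=f(\rg).
\end{equation}
This $\rg$ is the unique exterior solution of $F=b$, except when $a=1$ and $k\le-(1+c^2)/2$, where $\rg=1$. It is the unique maximizer of a jointly continuous function and is uniformly bounded. It is therefore continuous in $(a,\Phi)$, including at $a=1$.

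The photon clears the barrier when $E>U\sin\vartheta$. By (\ref{E:E}) this means $\sin\vartheta<\sin\Theta$, where
\begin{equation}
\label{E:ThetaU}
\sin\Theta=\frac{\sqrt{\Delta_*}}{\Sigma_*U+b}.
\end{equation}
The right side lies in $(0,1]$, because $U\ge f(r_*)$. If $r_*\le\rg$, the escaping photons are the outgoing ones that clear the barrier. If $r_*\ge\rg$, the captured photons are the ingoing ones that clear it. This proves (\ref{E:Theta}). It remains to show that $\rg$ is given by (\ref{E:series}).

\emph{Proof of Result I (the series):}
The equation $F=b$ can be written as $r=3+X(r,a)$, where
\begin{equation}
X=\frac{2ak\sqrt{r^2-2r+a^2}}{r}-a^2\,\frac{(2-c^2)r+c^2}{r^2}.
\end{equation}
This is the rearrangement used at low order in~\cite{BV-slow}. For small $|a|$, Lagrange's theorem~\cite{WW} gives
\begin{equation}
r(a)=3+\sum_{\ell\ge1}\frac1{\ell!}\,\partial_r^{\,\ell-1}X^\ell\Big|_{r=3}.
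\end{equation}
Expanding $X^\ell$, and then $(r^2-2r+a^2)^{p/2}$, by the binomial theorem yields (\ref{E:Rn}). The main task is to find the domain of convergence.

Let $a$ be complex. The pair $(r(a),v(a))$, which equals $(3,\sqrt3)$ at $a=0$, solves
\begin{equation}
\label{E:system}
v^2-\Delta=0,\qquad N-2brv=0 .
\end{equation}
In particular $r(a)$ is a root of the monic sextic
\begin{equation}
\label{E:sextic}
N^2-4b^2r^2\Delta=0 .
\end{equation}
For $|a|\le1$ and $k^2+c^2\le1$, all roots are bounded by one constant $M$. On solutions of (\ref{E:system}), the Jacobian $\mathcal J$ of that system with respect to $(r,v)$ satisfies
\begin{equation}
rv\,\mathcal J=-2\left[r\Delta N'-(\Delta+rw)N\right]=-2\,\Sigma\,C,
\end{equation}
where the last step is (\ref{E:dF}) with denominators cleared. So a solution continues analytically in $a$ unless $\Sigma\,C=0$.

In the first three steps we assume $k\ne0$, $c\ne0$, and $k^2+c^2<1$.

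Step 1: \emph{If a solution with $0<|a|<1$ has $\Sigma\,C=0$, then $a^2$ and $r$ are real, and $r<1$.}

Suppose $\Sigma=0$. Then $r=\pm iac\ne0$ and $N=2rv^2$, so $v=0$ or $v=b$. Thus $\Delta=a^2\xi^2$, with $\xi=0$ or $\xi=k$. Since also $\Delta=a^2(1-c^2)-2r$, we find
\begin{equation}
a\,(1-c^2-\xi^2)=\pm2ic .
\end{equation}
So $a$ is imaginary, $r$ is real, and $|r|=|ac|<1$.

Suppose instead $C=0$, and write $J=r^2-3r+3$. Then
\begin{equation}
\label{E:C0}
a^2=rJ,\quad \Delta=rw^2,\quad N=rw\,(2r^2-3r-c^2J).
\end{equation}
Here $rw\ne0$, because $a^2\neq0,1$. The sextic therefore reduces to
\begin{equation}
\label{E:quartic}
(2r^2-3r-c^2J)^2-4k^2r^2J=0 .
\end{equation}
This real quartic in $r$ has leading coefficient $(2-c^2)^2-4k^2>0$, and takes the value $9c^4>0$ at $r=0$. The quadratic $2r^2-3r-c^2J$ has one negative and one positive zero. At both of them the quartic is negative, since $J>0$ on the real line. These sign changes give four real roots, so every root of (\ref{E:quartic}) is real. Hence $a^2=1+w^3$ is real, and $|a|<1$ forces $w<0$.

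Step 2: \emph{If $a^2$ is real and $|a|<1$, no solution of (\ref{E:system}) has $\mathrm{Re}\,r=1$.}

Suppose $r=1+i\eta$ with $\eta$ real. Then $v=i\nu$ with $\nu$ real and $\nu^2=\eta^2+1-a^2>\eta^2$. Put $\Gamma=a^2c^2/(1+\eta^2)$, which lies in $(-1,1)$. Equation (\ref{E:F}) becomes
\begin{equation}
b=i\nu-\frac{\eta}{2\nu}\left[(1+\Gamma)+i\eta\,(1-\Gamma)\right].
\end{equation}
If $a$ is real, then $b$ is real and $\Gamma\ge0$. The imaginary part gives $2\nu^2=\eta^2(1-\Gamma)$, which contradicts $\nu^2>\eta^2$. If $a$ is imaginary, then so is $b$, and the real part gives $\eta=0$. Then $b^2=a^2-1$, that is $a^2(1-k^2)=1$, which is again impossible.

Step 3: \emph{The series converges for $|a|<1$.}

Otherwise the pair $(r(a),v(a))$ has a singular point $a_0$ on its circle of convergence, with $0<|a_0|<1$. The pair is bounded and algebraic, so it has a limit at $a_0$, and this limit must have $\Sigma\,C=0$. By Step 1, $a_0^2$ is real and $r(a_0)<1$. On the straight segment from $0$ to $a_0$ the quantity $a^2$ stays real, while $\mathrm{Re}\,r$ moves continuously from $3$ to a value below $1$. This contradicts Step 2.

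Step 4: \emph{The remaining directions, and the endpoint.}

Cauchy's estimate now gives $|R_n|\le M$. The $R_n$ are polynomials in $(k,c)$, so this bound extends by continuity to all $k^2+c^2\le1$. In every case the series thus defines an analytic function on $|a|<1$. This function solves (\ref{E:sextic}), so it is bounded and algebraic. On $0\le a<1$ it equals the maximizer $\rg$, since both are real analytic there and they agree near $a=0$.

On $|a|=1$ there are finitely many singular points $a_j$. Puiseux expansion gives $dr/da=\O(|a-a_j|^{-5/6})$ near each of them. Hence the mean of $|dr/da|$ over the circle $|a|=\varrho$ stays bounded as $\varrho\to1$. Hardy's inequality~\cite{Duren} states that an analytic function $\sum g_na^n$ with this property has $\sum|g_n|/(n+1)<\infty$. Therefore $\sum|R_n|<\infty$. The sum of the series and the maximizer $\rg$ are both continuous at $a=1$, so they agree there too. This proves Result I.

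\emph{Comments on Result I:}
At $a=1$ we have $F=(r^2-2r-c^2)/(2r)$, so the series sums to
\begin{equation}
\label{E:w0}
\rg=1+w_0,\quad w_0=\max\left\{0,\,k+\sqrt{(1+k)^2+c^2}\right\}.
\end{equation}
For $w_0>0$, equation (\ref{E:Theta}) reduces to Case I of~\cite{BV-extremal}. For $w_0=0$ it gives $\sin\Theta=-(1+c^2)/[k(1+r_*)]$, which is their Case II. This is the finite-distance version of the straight segment, or NHEKline, of~\cite{Bardeen,Gralla}. A single expansion about Schwarzschild thus reproduces both parts of the extremal cone.

The disc of convergence cannot in general be enlarged. For $c=0$ and $k=-1$, the series sums to the prograde circular orbit radius $2+2\cos(\frac23\arccos(-a))$, which has a branch point at $a=1$.

\emph{Proof of Result II:}
Fixing $y$ fixes both $E$ and $L$. We can therefore use the observation of Cunha and Herdeiro~\cite{Cunha} that $L/E$ determines the spherical orbit through a cubic. Celestial coordinates about the $\phi$ direction were used, with a parametric edge, in~\cite{Gates}.

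If $E\le0$, then $P\ge v\sin\vartheta$ fails at large $r$, and no photon escapes. If $E>0$, then $P=E(r^2-h)$ with $h=r_*^2-\sqrt{\Delta_*}/E$. The allowed radii satisfy $\sin\vartheta\le H(r)$, where
\begin{equation}
H=\frac{E\,(r^2-h)}{v},\qquad
H'=\frac{E\,(w^3-3Aw-2\epsilon^2)}{v^3}.
\end{equation}
By Descartes' rule the cubic has exactly one positive root. The formulae of Vi\`ete and Cardano show that this root is $w_y$.

If $w_y>\epsilon$, then $H$ has a single exterior minimum, at $r=1+w_y$. There $w(r^2-h)=2r\Delta$, so the minimum value is $\sqrt Z$. The photon has no turning point when $\sin^2\vartheta<Z$, that is, when $\cos^2\psi>(1-Z)/(1-y^2)$. Separating ingoing from outgoing photons as before gives (\ref{E:Psi}).

If $w_y\le\epsilon$, then $H$ increases throughout the exterior. The cubic is non-negative at $w=\epsilon$, where it equals $\epsilon(h-r_H^2)$. So $h\ge r_H^2$, and $H$ tends to $0$ or $-\infty$ at the horizon. Also $y\ne0$, since $y=0$ would give $h=-a^2c^2$. Thus $\sin\vartheta>0$, every ingoing photon turns around, and $\Psi=\pi$. Equation (\ref{E:Psi}) gives the same answer, because now $Z\le0$ and $1+w_y<r_*$.

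Finally, a boost along $e_\phi$ preserves $\psi$ and sends $y$ to $y'=(y+\beta)/(1+\beta y)$. The element of solid angle is $dy'\,d\psi$, which gives (\ref{E:Omega}). This proves Result II.

The same argument applies at $a=1$ when $E>0$. One has $w_y=\sqrt{3A}$ if $A>0$, and $\Psi=\pi$ if $A<0$.

\emph{Proof of Result III:}
For $a=0$ we have $\rg=3$, and for $a=1$ we have (\ref{E:w0}). On the axis $\rg$ solves the cubic $N=0$. On the equator (\ref{E:sextic}) is $r^2$ times a quartic. Radicals suffice in each of these cases.

Now fix $0<a<1$ and $0<c^2<1$, and treat $b$ as a complex variable. The conic $v^2=\Delta(r)$ is a Riemann sphere, with the involution $\iota:v\mapsto-v$. On it $F$ is a rational function, and $F\circ\iota=-F$.

By (\ref{E:ThetaU}), $\mathbb C(b,\sin\Theta)=\mathbb C(b,U)$. This field is algebraic over $\mathbb C(b)$, so it is closed under $d/db$. Since $f'(\rg)=0$, we have $dU/db=-1/\Sigma$. The field therefore contains $\Sigma$, then $v=U\Sigma+b$, and then $r=(\Sigma+a^2s^2-v^2)/2$. So it is the whole function field of the conic, and the Galois group we seek is the monodromy group of $F$.

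The function $F$ has six poles, all simple. Two lie over $r=0$, two over $r=\infty$, and one over each of $r_\pm=1\pm\epsilon$. So $F$ has degree six. By (\ref{E:dF}) it has ten simple critical points, two over each of the five distinct radii
\begin{equation}
\pm iac,\quad r_0=1-\epsilon^{2/3},\quad r_{1,2}=1+\epsilon^{2/3}e^{\pm i\pi/3}.
\end{equation}
Note that $F^2$ depends only on $r$. At $r=\pm iac$ it equals $a^2s^2\mp2iac$, which is not real. At $r_0\in(0,1)$ it is real, and it is non-zero by (\ref{E:C0}). At $r_1$ and $r_2$ it takes complex conjugate values.

\emph{The group contains a transposition.} Suppose $F^2$ took the same value $b_0^2$ at $r_0$ and at one, hence both, of $r_{1,2}$. Then the sextic $N^2-4b_0^2r^2\Delta$ would have double roots at all three radii, and so would equal $C^2$. At $r=0$ this gives $a^4c^4=a^4$, which is false. So each of the two points over $r_0$ is the only critical point in its fibre. The monodromy about its image is a transposition.

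\emph{The group is primitive.} If it were not, L\"uroth's theorem would give $F=F_1\circ F_2$, with rational maps of degrees two and three in some order.

Suppose $\deg F_1=2$. The fibre of $F$ over a critical value of $F_1$ then consists of three simple critical points. This value is not zero, because $\iota$ pairs the zeros of $F$. So the three points lie over three different radii, chosen from $\pm iac$, $r_1$, $r_2$. Any such triple contains a conjugate pair, so the common value of $F^2$ is real. It also contains one of $\pm iac$, so that value is not real. This is a contradiction.

Suppose $\deg F_2=2$. Then there is an involution $\lambda$ of the conic with $F\circ\lambda=F$. It must fix each of the two points over $r_0$, and these are exchanged by $\iota$. An involution of the sphere is determined by its fixed points, so $\lambda$ commutes with $\iota$, and $\lambda\ne\iota$. Hence $\lambda$ induces a non-trivial M\"obius involution of $r$. This map fixes $r_0$ and preserves $\{r_+,r_-\}$, so it also preserves the remaining poles $\{0,\infty\}$. It cannot have three fixed points, so it is $r\mapsto r_0^2/r$. It exchanges $r_+$ and $r_-$, since neither equals $\pm r_0$. Thus $r_0^2=r_+r_-=a^2$. Combined with $a^2=r_0J(r_0)$, this gives $r_0(r_0-1)(r_0-3)=0$, contradicting $0<r_0<1$.

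By Jordan's theorem, a primitive permutation group that contains a transposition is the full symmetric group~\cite{Dixon}. So the group is $S_6$, which is not solvable. A function built by the operations listed in Result III is representable by quadratures, and every such function has a solvable monodromy group~\cite{Khovanskii}. Since $\Phi=\arcsin(b/as)$, a formula of that kind for $\Theta(\Phi)$ would give one for $\sin\Theta$ as a function of $b$. This proves Result III.

\emph{Proof of Result IV:}
We have $\Omega=\oint(1+\cos\Theta)\,d\Phi$. Put $\chi=\Phi+\pi/2$ and
\begin{equation}
\mu=-\frac{2k}{1+c^2}=\frac{\cos\chi}{\sigma}.
\end{equation}
The extremal orbit has $w_0=0$ exactly on the set $I=\{\mu\ge1\}$. This set is empty for $s<\sqrt3-1$, a single point for $s=\sqrt3-1$, and an arc for $s>\sqrt3-1$.

On a closed set of directions disjoint from $I$, the root $\rg$ is simple and stays away from the horizon. The radicand and the denominator in (\ref{E:cos}) are positive at $a=1$. So $\cos\Theta$ is analytic in $a$ near $a=1$, and such a set contributes $\O(1-a)=\O(\epsilon^2)$. This proves the first line of (\ref{E:law}).

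Next consider a small fixed neighbourhood $I'$ of $I$. Replacing $a$ by $1$ in $b$ and $\Sigma$ changes $f$ uniformly by $\O(\epsilon^2)$. So $U=U_\epsilon+\O(\epsilon^2)$, where $U_\epsilon$ is the maximum over $w\ge\epsilon$ of
\begin{equation}
\label{E:feps}
f_\epsilon(w)=\frac\mu2+\frac{\sqrt{w^2-\epsilon^2}-\mu\,(w+w^2/2)}{1+c^2+2w+w^2}.
\end{equation}
The argument used for $f$ shows that $f_\epsilon$ also has a single peak, whose position tends to $w_0$ as $\epsilon\to0$. Moreover
\begin{equation}
\label{E:bound}
0\le f_0(w)-f_\epsilon(w)\le\epsilon^2/w .
\end{equation}
Put $\delta=U_0-U_\epsilon$. The trial value $w=w_0+\epsilon$ shows that $0\le\delta\le\mathrm{const}\cdot\epsilon$, uniformly on $I'$.

On $I'$, for small $\epsilon$, the radius $\rg$ is bounded away from $r_*$ and lies below it. So $\cos\Theta=-\sqrt{1-\sin^2\Theta}$ is a smooth function of $(U,a,\Phi)$ there. Taylor expansion of (\ref{E:ThetaU}) gives
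\begin{equation}
\label{E:dOmega}
\Omega(a)-\Omega(1)=\int_{I'}G\,\delta\;d\chi+\O(\epsilon^2),
\end{equation}
where
\begin{equation}
G=\frac{r_*^2+c^2}{r_*-1}\;\frac{\sin^3\Theta}{|\cos\Theta|}\bigg|_{a=1}.
\end{equation}
On $I$ itself the extremal cone has $\sin\Theta=S/\mu$.

Let $s>\sqrt3-1$. Where $\mu<1$ we have $w_0>0$, and (\ref{E:bound}) gives $\delta/\epsilon\to0$. Where $\mu>1$ we have $U_0=\mu/2$ and
\begin{equation}
\sqrt{w^2-\epsilon^2}-\mu w\le-\epsilon\sqrt{\mu^2-1},
\end{equation}
with equality at $w=\epsilon\mu/\sqrt{\mu^2-1}$. Since the peak tends to $w=0$, it follows that $\delta/\epsilon\to\sqrt{\mu^2-1}/(1+c^2)$. By dominated convergence,
\begin{equation}
\Lambda=\frac{(r_*^2+c^2)\,S^3}{(r_*-1)(1+c^2)}
\int_I\sqrt{\frac{\mu^2-1}{\mu^2-S^2}}\;\frac{d\chi}{\mu^2}.
\end{equation}
The substitution $\sigma\tan\chi=\sqrt{1-\sigma^2}\,\sin\alpha$ turns the integral into
\begin{equation}
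\frac{2\sigma(1-\sigma^2)}{\sqrt{1-S^2\sigma^2}}
\int_0^{\pi/2}\frac{\cos^2\alpha\;d\alpha}{\sqrt{1-\kappa^2\sin^2\alpha}} .
\end{equation}
The last integral is $[\mathbf E-(1-\kappa^2)\mathbf K]/\kappa^2$, which gives (\ref{E:L}).

Let $s=\sqrt3-1$, so that $1+c^2=2s$ and $\mu=\cos\chi$. Put $\chi=\epsilon^{1/3}u$, $w=\epsilon^{2/3}\tau$, and $x=u^2/2$. For fixed $u$, and locally uniformly in $\tau>0$,
\begin{equation}
\frac{2s\,(f_\epsilon-\mu/2)}{\epsilon^{4/3}}\;\to\;x\tau-\frac{\tau^2}{2}-\frac1{2\tau}.
\end{equation}
The same holds for $f_0$, down to $\tau=0$, without the last term. All these functions have a single peak, so their maxima converge as well. Hence
\begin{equation}
\frac{2s\,\delta}{\epsilon^{4/3}}\;\to\;g(u)
=\frac12\min_{\tau>0}\left[(\tau-x)^2+\frac1\tau\right].
\end{equation}

To integrate this limit we need a dominating function. At this latitude $f_0'(w_0)=0$ throughout $I'$, and (\ref{E:w0}) gives $w_0\ge\mathrm{const}\cdot\chi^2$. Apply (\ref{E:bound}) at $w=w_0+\epsilon^{2/3}$ when $|u|\le1$, and at $w=w_0$ when $|u|>1$. This gives $\delta\le\mathrm{const}\cdot\epsilon^{4/3}/(1+u^2)$. Dominated convergence in (\ref{E:dOmega}) now yields the power $\epsilon^{5/3}$, with
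\begin{equation}
\Lambda_c=\frac{G|_{\chi=0}}{2s}\int_{-\infty}^\infty g(u)\,du .
\end{equation}
At the minimum defining $g$ we have $x=\tau-1/(2\tau^2)$ and $dg/dx=-1/(2\tau^2)$. Integrating by parts twice, and then using $1/(2\tau^3)$ as the variable, we find
\begin{align}
\int_{-\infty}^\infty g\,du
&=\sqrt2\int_0^\infty\frac{\sqrt x\;dx}{\tau^2}
=\frac{4\sqrt2}{3}\int_{2^{-1/3}}^\infty\frac{x^{3/2}\,d\tau}{\tau^3}\nonumber\\
&=\frac{2^{8/3}}{9}\,\mathrm B(\tfrac16,\tfrac52)
=\frac{3\cdot2^{2/3}}{10}\,\mathrm B(\tfrac16,\tfrac12).
\end{align}
Setting $\sin\Theta=S$ in $G$ gives (\ref{E:Lc}). This proves Result IV.

\emph{Discussion:}
Series for spherical photon orbits have been used before as approximations. Hod~\cite{Hod} expanded in the spin at fixed orbital inclination. Tavlayan and Tekin~\cite{Tavlayan} applied Lagrange inversion in the inclination, and found the radius $r_0$ as a double root of their (different) sextic. To our knowledge, neither the general coefficient (\ref{E:Rn}) nor convergence over the whole black hole range has been established before.

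Low orders already carry a good deal of information. Since $f$ is stationary at $\rg$, truncating (\ref{E:series}) at order $a^n$ makes (\ref{E:Theta}) correct up to $\O(a^{2n+2})$. Since $U$ is a maximum, any trial radius $r\ge r_H$ that keeps the denominator of (\ref{E:Theta}) positive gives a rigorous upper bound on $\sin\Theta$.

That the general sextic cannot be solved by radicals does not settle the matter for a special family such as (\ref{E:sextic}). Result III shows that no further solvable spin or latitude exists. The obstruction belongs to the polar description, as Result II shows. Result II also covers every observer on a circular orbit, geodesic or not. For example, $\beta=-as\sqrt{\Delta_*}/(r_*^2+a^2)$ gives the zero angular momentum observer, and $\beta=-as/\sqrt{\Delta_*}$ gives the static observer outside the ergoregion.

\emph{Large-distance silhouettes:}
As $r_*\to\infty$ we have $r_*\sin\Theta\to\rho=1/U$. For $a<1$ this gives $\rho^2=4r_\gamma^2\Delta_\gamma/(\rg-1)^2$. At $r=1$ the sextic (\ref{E:sextic}) equals $4(1-a^2)(1-a^2+a^2k^2)$, which has no zero in $|a|<1$. So $\rho^2$ is analytic in that disc, and is bounded on compact subsets uniformly in $\Phi$. The spin expansions of $\rho^2$ and of the area $\mathcal A=\frac12\oint\rho^2\,d\Phi$ therefore converge for every sub-extremal black hole. They begin
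\begin{align}
\rho^2&=27+18\sqrt3\,ka+(15k^2+6c^2-9)\,a^2+\dots,\\
\mathcal A&=27\pi-\tfrac32\pi\,(1+c^2)\,a^2+\dots
\end{align}

Near extremality the proof of Result IV applies to $\mathcal A$, with $G=\rho^3$. For $s>\sqrt3-1$ it gives
\begin{equation}
\mathcal A(a)-\mathcal A(1)=\frac{2\pi(1-\sigma^2)}{s}\,\epsilon+o(\epsilon).
\end{equation}
This exponent matches the $\sqrt{1-a}$ displacement of the flattened edge found by Tsupko~\cite{Tsupko}. The coefficient vanishes at $s=\sqrt3-1$, where the leading term is instead $\frac{6\cdot2^{2/3}}{5s}\,\mathrm B(\frac16,\frac12)\,\epsilon^{5/3}$.

\emph{Near-horizon escape cones:}
For $a<1$ we have $U>f(r_H)$. By (\ref{E:ThetaU}) the cone then closes as $r_*\to r_H$, with
\begin{equation}
4\pi-\Omega\;\sim\;\frac{\Delta_*}{2}\oint\frac{d\Phi}{[\Sigma(r_H)\,U+b]^2}.
\end{equation}
For $a=1$ it need not close. On the equator, as $r_*\to1$, Result II gives $\Psi\to\pi$ for $y<-\frac12$ and $\Psi\to0$ for $y>0$. In between, $Z\to4y^2$ and $\cos\Psi>0$. The limiting cone is the outgoing half of a lune of angle $2\pi/3$, together with the ingoing half of the cap $y<-\frac12$. Its solid angle is $2\pi/3+\pi/2$. The escape probability is thus $7/24$, in agreement with the known value~\cite{Ogasawara,Yan}.

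The limits $a\to1$ and $r_*\to r_H$ therefore do not commute. Correspondingly $\Lambda$ and $\Lambda_c$ diverge as $r_*\to1$, and (\ref{E:law}) holds at fixed $r_*$ only.

\emph{Conclusions:}
Explicit Kerr escape cones are available for every spin and at every exterior point. In polar form they follow from one convergent series, which contains both the slow-rotation and the extremal results. Outside four special cases, no finite elementary formula can replace that series. About the azimuthal axis the same cones are elementary for all spins.

We have reduced the solid angle to a single integral of an elementary function, and determined how it approaches its extremal value. We have not evaluated that integral in closed form at general spin and position. It also remains open for which finite $r_*$ the spin expansion of the solid angle itself converges up to extremality.

\end{document}
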